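\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sB}{\mathsf b}
\newcommand{\dz}{\tfrac{\mathrm d}{\mathrm dz}}
\DeclareMathOperator{\tr}{tr}
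\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

\title[Matrix biorthogonality: eigenvalue problems of any order]{Matrix Biorthogonal Polynomials: eigenvalue problems of any order and their solution in the Pearson class\\[1ex] {\footnotesize\mdseries A Weyl algebra perspective}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study, with no positivity or symmetry assumption, matrix biorthogonal polynomials that are eigenfunctions of a differential operator. First, the equivalence between adjointness, the eigenvalue problem for the polynomials and the one for the second kind functions, found by Branquinho, Foulqui\'e Moreno and Ma\~nas for Hermite weights and second order operators, is shown to hold for every regular matrix functional and every order. Next, we classify the functionals that have a nondegenerate eigenoperator of any order and satisfy a Sylvester type Pearson equation with polynomial coefficients of any degree. Up to unimodular polynomial factors, they are exactly the direct sums of functionals built from weight modules of the Weyl algebra. For second order Hermite operators the summands are described by two constant matrices. Finally, under a nonresonance condition, which holds when the leading Pearson coefficients are negative definite, the summands are shown to be scalar Gaussians. Examples show that this condition cannot be dropped and that higher order operators produce further families.
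\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of finding the matrix orthogonal polynomials that are eigenfunctions of a second order differential operator was raised by Dur\'an \cite{Duran} in 1997. Families of Hermite, Laguerre and Jacobi type were constructed by Dur\'an and Gr\"unbaum \cite{DG}, and Gr\"unbaum and Tirao \cite{GT} showed that every eigenoperator has an adjoint of the same kind. Later, Casper and Yakimov \cite{CY} classified the positive definite weights whose algebra of eigenoperators is full and contains a symmetric second order operator with positive leading term. These weights are Darboux transformations of sums of classical ones. Solutions that are not of this form were found by Bono Parisi and Pacharoni, see \cite{BP} and the references therein. In the scalar case, Castillo and Shapiro \cite{CS} have recently solved the problem for all orders and all regular functionals.

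For non-Hermitian matrices of weights, orthogonality is replaced by biorthogonality. This situation was treated by Branquinho, Foulqui\'e Moreno and Ma\~nas \cite{BFM} through a Riemann--Hilbert problem and the Pearson equation
\begin{align}\label{eq:Pearson}
W'=h^\sL W+Wh^\sR .
\end{align}
In their eigenvalue theorem \cite[Theorem 5]{BFM}, $h^\sL=A^\sL z+B^\sL$ and $h^\sR=A^\sR z+B^\sR$, with $A^\sL,A^\sR$ negative definite, and $W$ solves a certain second order boundary value problem. The theorem says that the \emph{Hermite operators}
\begin{align}\label{eq:Hermite}
\cL^\sL(P)&=P''+2P'h^\sL+P\alpha^\sL, & \cL^\sR(P)&=P''+2h^\sR P'+\alpha^\sR P,
\end{align}
are adjoint if and only if the biorthogonal polynomials are their eigenfunctions, and if and only if the second kind functions solve two companion equations. It does not tell which weights fulfill these conditions. Second order equations for Laguerre, Jacobi and Bessel weights were studied afterwards in \cite{BFM2,BFFM1,BFFM2}.

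In this work we remove the hypotheses of that theorem and we describe its solutions. Theorem~\ref{teo:eigen} gives the equivalence for every regular functional and every order. Theorem~\ref{teo:main}, our main result, classifies up to unimodular factors the regular functionals that have a nondegenerate eigenoperator of any order and satisfy \eqref{eq:Pearson} with arbitrary matrix polynomials $h^\sL,h^\sR$. Theorem~\ref{teo:second} makes the list explicit for the operators \eqref{eq:Hermite}, with no condition on $A^\sL,A^\sR$. By Theorem~\ref{teo:Gauss}, each weight on the real line covered by \cite[Theorem 5]{BFM} has the form
\begin{align*}
W(x)=U(x)\diag\big(e^{c_1x^2/2+b_1x},\dots,e^{c_Nx^2/2+b_Nx}\big)V(x),
\end{align*}
with $U,V$ matrix polynomials of constant nonzero determinant. We do not determine which factors $U,V$ preserve the existence of an eigenoperator. Also, the Laguerre, Jacobi and Bessel classes are covered by Theorem~\ref{teo:eigen} but not by the classification.

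Several ideas are borrowed. The transposition argument of \S\,\ref{sec:2} is a matrix form of Maroni's duality method, see the account in \cite{CS}. The algebra of operators having an adjoint plays the role of the Fourier algebra of \cite{CY}. There its structure comes from a positive involution, which we do not have, and we rely instead on formal solutions at infinity. The description of weight modules is well known \cite{BB}, and doubly infinite Hermite recurrences go back to Gr\"unbaum and Haine \cite{GH}. Automorphisms of the Weyl algebra were used by Horozov \cite{Horozov} to construct polynomial eigenfunctions. Our descent by such automorphisms is modeled on those of Dixmier \cite{Dixmier} and Arinkin \cite{Arinkin}.

The paper is organized in this way. In \S\,\ref{sec:2} we prove the eigenvalue theorem, and in \S\,\ref{sec:3} we construct the model functionals. Then, \S\,\ref{sec:4} deals with matrices over the Weyl algebra that act locally finitely. Finally, \S\,\ref{sec:5} contains the classification, its applications and two examples.

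\section{Eigenvalue problems for Matrix Biorthogonal Polynomials}\label{sec:2}

\subsection{Matrix functionals}
A \emph{matrix functional} $u$ is a sequence of moments $W_n\in\C^{N\times N}$, $n\in\N=\{0,1,\dots\}$, for instance $W_n=\int_\gamma z^nW(z)\,\mathrm dz$. It defines the bilinear form
\begin{align*}
\Big\langle\sum_iP_iz^i,\sum_j\tilde P_jz^j\Big\rangle=\sum_{i,j}P_iW_{i+j}\tilde P_j .
\end{align*}
We call $u$ \emph{regular} if $\det[W_{i+j}]_{i,j=0}^n\ne0$ for all $n$. Then there are unique monic $P_n^\sL,P_n^\sR$ of degree $n$ with $\langle P_n^\sL,P_m^\sR\rangle=\delta_{n,m}C_n^{-1}$, where $C_n$ is nonsingular. The \emph{second kind functions} are the formal series
\begin{align*}
Q_n^\sL&=-\sum_{j\ge0}\langle P_n^\sL,z^jI\rangle z^{-j-1}, & Q_n^\sR&=-\sum_{j\ge0}\langle z^jI,P_n^\sR\rangle z^{-j-1},
\end{align*}
and $Q_0:=Q_0^\sL=Q_0^\sR$ is the Stieltjes series. We say that $u$ \emph{satisfies a Pearson equation} if there are $h^\sL,h^\sR\in\C^{N\times N}[z]$ such that
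\begin{align}\label{eq:weak}
\langle P'+Ph^\sL,\tilde P\rangle=-\langle P,\tilde P'+h^\sR\tilde P\rangle
\end{align}
for all $P,\tilde P$. This is \eqref{eq:Pearson} integrated by parts. A square matrix polynomial is \emph{unimodular} if its determinant is a nonzero constant. The functional $UuV$ is given by the form $\langle PU,V\tilde P\rangle$, and it is \emph{equivalent} to $u$ if $U$ and $V$ are unimodular.

\subsection{Adjoint operators and second kind functions}
\emph{Left} and \emph{right operators} of order at most $r$ are those of the form
\begin{align*}
\cL^\sL(P)&=\sum_{k=0}^rP^{(k)}F_k^\sL, & \cL^\sR(P)&=\sum_{k=0}^rF_k^\sR P^{(k)},
\end{align*}
where $F_k^\sL,F_k^\sR$ are matrix polynomials of degree at most $k$. This bound says exactly that the operators do not raise degrees. They are \emph{adjoint} if $\langle\cL^\sL(P),\tilde P\rangle=\langle P,\cL^\sR(\tilde P)\rangle$ for all $P,\tilde P$. We put
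\begin{align*}
\cK^\sL(Q)&=\sum_{k=0}^r(-1)^k(QF_k^\sR)^{(k)}, & \cK^\sR(Q)&=\sum_{k=0}^r(-1)^k(F_k^\sL Q)^{(k)} .
\end{align*}
For \eqref{eq:Hermite} we get $\cK^\sL(Q)=Q''-2Q'h^\sR+Q(\alpha^\sR-2A^\sR)$, which is the operator in \cite{BFM}.

\begin{teo}[Eigenvalue problems of any order]\label{teo:eigen}
Let $u$ be regular and $\cL^\sL$ a left operator of order at most $r$. The following are equivalent:
\begin{enumerate}
\item[i)] $\cL^\sL$ is adjoint to a right operator $\cL^\sR$ of order at most $r$.
\item[ii)] There are matrices $\lambda_n^\sL$ with $\cL^\sL(P_n^\sL)=\lambda_n^\sL P_n^\sL$, $n\in\N$.
\item[iii)] There are matrices $\lambda_n^\sR$ with $\cK^\sR(Q_n^\sR)=Q_n^\sR\lambda_n^\sR$, $n\in\N$.
\item[iv)] The equations in {\rm iii)} hold for $n=0,\dots,r$.
\end{enumerate}
In that case $\lambda_n^\sL C_n^{-1}=C_n^{-1}\lambda_n^\sR$, $\cL^\sR(P_n^\sR)=P_n^\sR\lambda_n^\sR$ and $\cK^\sL(Q_n^\sL)=\lambda_n^\sL Q_n^\sL$. Moreover, two Hermite operators \eqref{eq:Hermite} are adjoint if and only if $\cK^\sL(Q_0)=\alpha^\sL Q_0$ and $\cK^\sR(Q_0)=Q_0\alpha^\sR$.
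\end{teo}

\begin{proof}
Let $\res$ denote the coefficient of $z^{-1}$. For a polynomial $P$ we have $\res(PQ_n^\sR)=-\langle P,P_n^\sR\rangle$ and $\res(P\,\cK^\sR(Q))=\res(\cL^\sL(P)Q)$. The polynomial part of $F_k^\sL Q_n^\sR$ has degree less than $k$, so $\cK^\sR(Q_n^\sR)$ contains only negative powers. Hence, the $n$-th equation in iii) is equivalent to
\begin{align}\label{eq:dual}
\langle\cL^\sL(P),P_n^\sR\rangle=\langle P,P_n^\sR\rangle\lambda_n^\sR\quad\text{for all }P .
\end{align}
Taking $P=P_m^\sL$ we see that ii) and iii) are equivalent, with $\lambda_n^\sL C_n^{-1}=C_n^{-1}\lambda_n^\sR$. Under i), $\cL^\sL(P_n^\sL)$ has degree at most $n$ and is orthogonal to the polynomials of lower degree, so ii) holds.

Assume iv). Solving successively for $F_0^\sR,\dots,F_r^\sR$ we find a right operator with $\cL^\sR(P_n^\sR)=P_n^\sR\lambda_n^\sR$ for $n\le r$. By \eqref{eq:dual}, the matrices $\Delta_{i,j}=\langle\cL^\sL(z^iI),z^jI\rangle-\langle z^iI,\cL^\sR(z^jI)\rangle$ vanish for $j\le r$. For $s\ge r$,
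\begin{align*}
\Delta_{s-j,j}=\sum_{k=0}^rk!\bigg(\binom{s-j}{k}\langle z^{s-k}F_k^\sL,I\rangle-\binom jk\langle I,z^{s-k}F_k^\sR\rangle\bigg)
\end{align*}
is a polynomial in $j$ of degree at most $r$. Thus all $\Delta_{i,j}$ vanish and i) holds. The remaining equations follow by exchanging left and right.

For Hermite operators the terms in $j^2$ cancel. The two equations for $Q_0$ say that $\Delta_{s-j,j}$ vanishes at $j=s$ and at $j=0$, and this now suffices.
\end{proof}

\begin{rem}
Let $u$ be given by a weight on $\R$ with $\int e^{\epsilon|x|}\|W(x)\|\,\mathrm dx<\infty$ for some $\epsilon>0$. Then the theorem also holds with the Cauchy transforms of $P_n^\sL W$ and $WP_n^\sR$ in place of the formal series. Indeed, $\cK^\sR(Q_n^\sR)-Q_n^\sR\lambda_n^\sR$ is then the Cauchy transform of the distribution $\cK^\sR(WP_n^\sR)-WP_n^\sR\lambda_n^\sR$. The Fourier transform of this distribution is analytic in a strip, so it vanishes exactly when its moments do, and this is \eqref{eq:dual}.
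\end{rem}

\begin{defi}
A left operator satisfying ii) is an \emph{eigenoperator} of $u$. It is \emph{nondegenerate} if no complex number is an eigenvalue of $\lambda_n^\sL$ for infinitely many $n$.
\end{defi}

Some such condition is needed in a classification, because the identity is an eigenoperator of every regular functional. It holds if $r\ge1$ and $\det F_r^\sL\not\equiv0$, since then the eigenspaces on row vectors have dimension at most $rN$.

\section{Oscillator functionals}\label{sec:3}

\subsection{Oscillator modules}
Let $\D$ be the first Weyl algebra over $\C$. A \emph{Weyl pair} is a pair $(\sa,\sB)$ of generators of $\D$ with $[\sa,\sB]=1$. Fix one, put $H=\sB\sa$, and give $\sB$ weight $1$ and $\sa$ weight $-1$. The elements of weight $j\ge0$ are the $\sB^jf(H)$, and those of weight $-j$ are the $\sa^jf(H)$, with $f$ a polynomial. An operator is \emph{locally finite} if every vector lies in a finite dimensional invariant subspace.

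An \emph{oscillator module} is a nonzero finitely generated left $\D$-module $\M$ on which $H$ is locally finite. Let $\M[j]$ be the sum of the generalized eigenspaces of $H$ for the eigenvalues with real part in $[j,j+1)$. These spaces are finite dimensional and $\M=\bigoplus_{j\in\mathbb Z}\M[j]$. As $\sB\sa=H$ and $\sa\sB=H+1$, the maps
\begin{align}\label{eq:ladder}
\sB\colon\M[j]\to\M[j+1],\qquad \sa\colon\M[j+1]\to\M[j]\qquad\text{are bijective for }j\ne-1 .
\end{align}
Write the elements $v\in\M[0]$ and $w\in\M[-1]$ as rows. Then $\M$ is determined by two rectangular matrices $B_\pm$, through
\begin{align*}
\sa v&=vB_+, & \sa\sB^nv&=\sB^{n-1}\big(v(B_+B_-+nI)\big),\\
\sB w&=wB_-, & \sB\sa^nw&=\sa^{n-1}\big(w(B_-B_+-nI)\big), & n&\ge1 .
\end{align*}
Conversely, these formulas define such a module for any $B_\pm$ with the spectrum of $B_+B_-$ in the strip $0\le\operatorname{Re}\lambda<1$. One of $\M[0],\M[-1]$ may be zero.

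\begin{lemma}\label{lem:top}
Let $(Y,X)$ be another Weyl pair. If the highest weight in $X$ is $e>0$, the component of that weight is a constant multiple of $\sB^e$. If the lowest weight is $-e<0$, its component is a constant multiple of $\sa^e$.
\end{lemma}

\begin{proof}
Let $X_e=\sB^ef(H)$ be the top component and $d=\deg f$. Since $\ad_X$ is locally nilpotent, $\ad_{X_e}^n\sB=0$ for large $n$. Now,
\begin{align*}
[\sB^ef(H),\sB^jg(H)]=\sB^{e+j}\big(f(H+j)g(H)-g(H+e)f(H)\big),
\end{align*}
and the last factor has degree exactly $d+\deg g-1$ when $dj\ne e\deg g$. Suppose $d\ge1$. By induction, $\ad_{X_e}^n\sB=\sB^{1+ne}g_n(H)$ with $g_n\neq0$ of degree $n(d-1)$, because $d(1+ne)-en(d-1)=d+ne\ne0$. This is a contradiction. For the lowest weight use the Weyl pair $(\sB,-\sa)$.
\end{proof}

\subsection{The model functionals}

\begin{defi}
Let $\M$ be an oscillator module and $(Y,X)$ a Weyl pair such that the extreme weights of $X$ are $e$ and $-e$, with $e\ge1$. Put
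\begin{align*}
E_n=\bigoplus_{j=en}^{e(n+1)-1}\big(\M[j]\oplus\M[-1-j]\big).
\end{align*}
Take a basis $v_i$ of $E_0$ and the dual basis $v_i^*$, extended by zero to the other $E_n$. The \emph{oscillator functional}, of \emph{width} $e$, has the moments $(W_n)_{i,j}=v_j^*(X^nv_i)$.
\end{defi}

All widths occur, as $X=(\sa+\sB)^e+\sa$, $Y=-\sa-\sB$ shows.

\begin{pro}\label{pro:model}
The $v_i$ are a $\C[X]$-basis of $\M$ and the $v_i^*$ are a $\C[X]$-basis of $\bigoplus_j\M[j]^*$. The oscillator functional is regular, and $H$ is an eigenoperator of order $2e$ whose leading coefficient is a nonzero constant multiple of $I$.
\end{pro}

\begin{proof}
The operator $X$ is block tridiagonal with respect to the $E_n$. By Lemma~\ref{lem:top} and \eqref{eq:ladder}, its blocks $E_n\to E_{n+1}$ and $E_{n+1}\to E_n$ are triangular with bijective diagonal blocks. Thus, reading $X$ as $z$, the space $E_0\oplus\dots\oplus E_n$ is that of the row polynomials of degree at most $n$, and its dual is that of the column polynomials of degree at most $n$. This gives the bases and the regularity, and shows that the rows of $P_n^\sL$ span $E_n$.

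Since $[Y,X]=1$, $Y$ acts as $p\mapsto p'+ph^\sL$ for some matrix polynomial $h^\sL$. So $H$ acts as a differential operator, and it preserves each $E_n$. In particular, the oscillator module $\D/\D\sa$ is free of rank $e$ over $\C[X]$. Hence $\sa$, as a polynomial in $Y$ with coefficients in $\C[X]$, has degree $e$ and is a right factor of a monic polynomial. Its leading coefficient is therefore constant. The same holds for $\sB$, and the claim on $H$ follows.
\end{proof}

\subsection{Hermite blocks}
For $X=\sa+\sB$ and $Y=(\sa-\sB)/2$ we have $-H=Y^2-X^2/4+1/2$. This acts as the left operator \eqref{eq:Hermite} with
\begin{align*}
h^\sL&=\begin{bmatrix}-\frac z2I&B_+\\-B_-&\frac z2I\end{bmatrix}, &
\alpha^\sL&=\begin{bmatrix}-B_+B_-&0\\0&I-B_-B_+\end{bmatrix}.
\end{align*}
The polynomials are given by $zP_n^\sL=P_{n+1}^\sL+\beta_nP_n^\sL+\gamma_nP_{n-1}^\sL$, where
\begin{align}\label{eq:blocks}
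\beta_0&=\begin{bmatrix}0&B_+\\B_-&0\end{bmatrix}, & \beta_n&=0, &
\gamma_n&=\begin{bmatrix}B_+B_-+nI&0\\0&B_-B_+-nI\end{bmatrix}, & n&\ge1 .
\end{align}
We call \emph{Hermite blocks} these functionals and their images under affine changes of $z$. After rescaling $\sa$ and $\sB$, they are the oscillator functionals for which $X$ is a linear combination of $\sa,\sB,1$. For nonzero scalars $B_\pm$, \eqref{eq:blocks} is a folded form of the doubly infinite associated Hermite recurrence of \cite{GH}.

\section{Locally finite matrices over the Weyl algebra}\label{sec:4}

\subsection{Exponents at infinity}
Fix a Weyl pair $(\partial,z)$. A \emph{connection} is a nonzero left or right $\D$-module that is free of finite rank over $\C[z]$. Let $\K=\bigcup_l\C((z^{-1/l}))$, and let $\deg$ be the largest power of $z$ that occurs in a series, vector or matrix. The Galois automorphisms of $\K$ are $z^s\mapsto e^{2\pi\mathrm ils}z^s$, $l\in\mathbb Z$. We need three known facts.

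\begin{enumerate}
\item[(F1)] (Hukuhara--Turrittin--Levelt, see \cite[Chapter 3]{PS}.) For a left connection $\M$, the space $\K\otimes\M$ has a basis in which $\partial$ acts as $\dz+\Omega+\Theta/z$. Here $\Omega$ is diagonal, its entries are finite combinations of powers $z^s$ with $s>-1$, and $\Theta$ is constant, triangular and commutes with $\Omega$. The diagonal entries of $\Omega$, with multiplicities, are the \emph{exponents} of $\M$. They are determined by the composition factors of $\K\otimes\M$ and are permuted by the Galois automorphisms. For right connections we define exponents in the same way, with $-\dz$ in place of $\dz$.
\item[(F2)] A square matrix over $\D$ or $\K[\partial]$ is \emph{nonsingular} if it is invertible over the skew field of fractions. It then has a Dieudonn\'e determinant, with values in the abelianized multiplicative group of that skew field. The determinant is multiplicative, and for a triangular matrix it is the product of the diagonal entries.
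\item[(F3)] A nonsingular $T\in\D^{k\times k}$ becomes triangular after elementary row operations over the Euclidean ring $\C(z)[\partial]$. By (F1) we may then write $\det T=g(z)(\partial-\xi_1)\cdots(\partial-\xi_n)$, with $g\in\C(z)$ and $\xi_i\in\K$. By the theorem of Sato and Kashiwara \cite{SK}, see also \cite{CDK}, $g$ is a polynomial.
\end{enumerate}

For $\omega\in\K$ we define on $\K[\partial]$
\begin{align*}
\delta_\omega\Big(\sum_jf_j(\partial-\omega)^j\Big)=\max_j(\deg f_j-j).
\end{align*}
For $T\ne0$ we have $Tz^s=\chi(s)z^{s+\delta_0(T)}+$ lower terms, with $\chi$ a nonzero polynomial. Hence $\delta_0(T_1T_2)=\delta_0(T_1)+\delta_0(T_2)$, and the substitution $\partial\mapsto\partial+\omega$ gives the same for $\delta_\omega$. Thus $-\delta_\omega$ extends to a valuation of the skew field, and $\delta_\omega(\det T)$ is well defined. If the entries of a nonsingular $k\times k$ matrix satisfy $\delta_\omega\le c$, elimination with largest pivots gives $\delta_\omega(\det T)\le kc$.

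In this section, the degree of a vector of a connection is that of its coordinates in the basis of (F1). It differs from the usual degree by a bounded amount. Hence it is bounded below on nonzero vectors, and the vectors of degree at most $t$ form a finite dimensional space. On the block with exponent $\omega$, the operator $\partial-\omega$ lowers degrees by at least one, so $T$ raises them by at most $\delta_\omega(T)$. Therefore,
\begin{align}\label{eq:bounded}
\text{if $\delta_\omega(T)\le0$ for all the exponents $\omega$, then $T\in\D$ is locally finite.}
\end{align}

The following index formula is of the type considered by Malgrange \cite{Malgrange}.

\begin{lemma}\label{lem:index}
Let $\M$ be a connection and $T\in\D^{k\times k}$ nonsingular. The kernel and cokernel of $T$ on $\M^k$ are finite dimensional, and
\begin{align*}
\dim\coker T-\dim\ker T=\sum_\omega\delta_\omega(\det T),
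\end{align*}
where the sum runs over the exponents of $\M$.
\end{lemma}

\begin{proof}
First let $\M=\C[z]$, with $\partial=\dz$. For $k=1$ the formula follows from $Tz^n=\chi(n)z^{n+\delta_0(T)}+\cdots$, and so it holds for triangular matrices. By the Ore condition, there is a product $R$ of permutation matrices and nonsingular triangular matrices over $\D$ such that $RT$ is triangular. Both sides of the formula are additive in products, so it holds for $T$.

For a left connection of rank $m$, $T$ acts on $\M^k=\C[z]^{km}$ as a matrix $T_\M$ over $\D$. By (F1), $T_\M$ is conjugate over $\K$ to a block triangular matrix whose diagonal blocks arise from $T$ by the substitutions $\partial\mapsto\partial+\omega+\theta/z$, $\theta\in\C$. Hence $\delta_0(\det T_\M)=\sum_\omega\delta_\omega(\det T)$, and the first case applies.

For right connections we use transposition and the anti-automorphism $z\mapsto z$, $\partial\mapsto-\partial$. This changes the sign of the exponents and turns $\delta_\omega\circ\det$ into $\delta_{-\omega}\circ\det$, as one checks on triangular matrices.
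\end{proof}

\subsection{Dual pairs}

\begin{defi}
A \emph{dual pair} is a left connection $\M$ and a right connection $\M'$ with a nondegenerate $\C$-bilinear pairing such that $\langle Tv,w\rangle=\langle v,wT\rangle$ for $T\in\D$. Its exponents are those of $\M$ together with those of $\M'$. A matrix $L\in\D^{k\times k}$ is \emph{adapted} to the pair if it is locally finite on $\M^k$ and on $(\M')^k$, and has infinitely many eigenvalues on $\M^k$.
\end{defi}

\begin{lemma}\label{lem:nopair}
If $y,y^*\in\D$ and $[y^*,y]=1$, then $y$ cannot be locally finite on both members of a dual pair.
\end{lemma}

\begin{proof}
Suppose it is, and let $c\in\C$. If $(y-c)^jv=0$, then $(y-c)^{j-1}$ annihilates $(y-c)y^*v+jv$. By induction on $j$, $v\in(y-c)\M$. So $y-c$ is surjective on $\M$, and then so is $f(y)$ for every polynomial $f\ne0$. Each $w\in\M'$ is annihilated by some such $f(y)$, hence it is orthogonal to $\M$. This contradicts nondegeneracy.
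\end{proof}

\begin{lemma}[Balance relation]\label{lem:balance}
If a dual pair has an adapted matrix, there are $d\ge0$, $n\ge1$ and $\xi_1,\dots,\xi_n\in\K$ such that, for each exponent $\omega$ of the pair,
\begin{align}\label{eq:balance}
d+\sum_{i=1}^n\rho(\xi_i,\omega)&=0, & \rho(\xi,\omega)&:=\max\big(-1,\deg(\xi-\omega)\big).
\end{align}
\end{lemma}

\begin{proof}
Let $L$ be adapted. For all but countably many $\lambda\in\C$, the matrix $L-\lambda$ is bijective on $\M^k$ and on $(\M')^k$. It is then nonsingular. Otherwise $(L-\lambda)c=0$ for a nonzero column $c$ over $\D$, and $c\M\ne0$ because $\D$ is simple. By Lemma~\ref{lem:index}, $\sum_\omega\delta_\omega(\det(L-\lambda))=0$.

Each term of this sum is nonnegative for all but countably many $\lambda$. If not, there are $\epsilon>0$, $c\in\R$ and distinct $\lambda_1,\lambda_2,\dots$ such that $\delta_\omega(\det(L-\lambda_i))\le-\epsilon$ and the entries of $(L-\lambda_i)^{-1}$ satisfy $\delta_\omega\le c$. By partial fractions, the product of $t$ of these resolvents is a $\C$-linear combination of them. Taking determinants we get $t\epsilon\le kc$ for all $t$, which is absurd.

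So, for all but countably many $\lambda$, every term vanishes. Factor $\det(L-\lambda)$ as in (F3). Since $\delta_\omega(\partial-\xi)=\rho(\xi,\omega)$, we obtain \eqref{eq:balance} with $d=\deg g\ge0$.

It remains to choose $\lambda$ with $n\ge1$. If $n=0$, then $L-\lambda$ is invertible over $\C(z)[\partial]$. Were this so for uncountably many $\lambda$, infinitely many of the inverses would have order at most some fixed $l$. The equation $R(L-\lambda)=I$, with $R$ of order at most $l$, is a finite linear system over $\C(z)$ that depends polynomially on $\lambda$. It would then be solvable for all but finitely many $\lambda$, and $L$ would have only finitely many eigenvalues on $\M^k$.
\end{proof}

\subsection{Reduction to the oscillator}

\begin{pro}\label{pro:key}
Let $(\M,\M')$ be a dual pair with an adapted matrix.
\begin{enumerate}
\item[i)] There is a Weyl pair $(\sa,\sB)$ such that $\sB\sa$ is locally finite on $\M$ and $\M'$.
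\item[ii)] Suppose that two exponents satisfy $\deg(\omega_1-\omega_2)\ge1$. Then there are no others, both are polynomials, and $\omega_1-\omega_2=cz+b$ with $c\ne0$. One can take $\sa=\partial-\omega_1$ and $\sB=(\partial-\omega_2)/c$.
\end{enumerate}
\end{pro}

\begin{proof}
We begin with ii). For every $\xi$,
\begin{align*}
\rho(\xi,\omega_1)+\rho(\xi,\omega_2)\ge\deg(\omega_1-\omega_2)-1\ge0 .
\end{align*}
Adding the relations \eqref{eq:balance} for $\omega_1$ and $\omega_2$, we get $d=0$, $\deg(\omega_1-\omega_2)=1$ and $\{\rho(\xi_i,\omega_1),\rho(\xi_i,\omega_2)\}=\{-1,1\}$ for all $i$. By \eqref{eq:balance}, there is an $i$ with $\rho(\xi_i,\omega_1)=1$ and another with $\rho(\xi_i,\omega_2)=1$.

Any exponent $\omega$ differs in degree at least one from $\omega_1$ or from $\omega_2$, say from $\omega_1$. Take $i$ with $\rho(\xi_i,\omega_1)=1$. The above argument, applied to both pairs, gives $\rho(\xi_i,\omega)=\rho(\xi_i,\omega_2)=-1$. Hence $\deg(\omega-\omega_2)\le-1$, that is, $\omega=\omega_2$. The Galois automorphisms fix the leading term $cz$ of $\omega_1-\omega_2$, so they cannot swap $\omega_1$ and $\omega_2$. Thus both are polynomials. The stated $\sa,\sB$ form a Weyl pair with $\delta_{\omega_1}(\sB\sa)=\delta_{\omega_2}(\sB\sa)=0$, and \eqref{eq:bounded} applies.

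We prove i) by induction on the sum of the ranks of $\M$ and $\M'$, allowing the Weyl pair $(\partial,z)$ to change. Observe that the notion of adapted matrix does not depend on this pair. By ii), we may assume that all differences of exponents have degree less than one. The mean of the exponents is Galois invariant, hence a polynomial. Subtracting it from $\partial$ we get $\sigma:=\max_\omega\deg\omega<1$. If $\sigma\le0$, then $\partial$ is locally finite on both modules by \eqref{eq:bounded}, against Lemma~\ref{lem:nopair}. So $\sigma=j/\ell$ in lowest terms, with $0<j<\ell$.

Take an exponent $\omega_1=cz^\sigma+\cdots$, $c\neq0$. It has Galois conjugates $\omega_1,\dots,\omega_\ell$ with distinct leading coefficients. Each $\xi$ satisfies $\rho(\xi,\omega_i)\ge\sigma$ for all $i$ but at most one. Adding the corresponding relations \eqref{eq:balance} we get $(\ell-1)\sigma\le1$, which forces $j=1$. For $t\in\C$ put
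\begin{align*}
y&=z-(\partial/c)^\ell+t\partial^{\ell-1}, & f_\omega&=z-(\omega/c)^\ell+t\omega^{\ell-1}.
\end{align*}
Then $(\partial,y)$ is a Weyl pair, and $\delta_\omega(y-f_\omega)\le(\ell-1)\sigma-1<0$ for each exponent $\omega$. If $\deg\omega<\sigma$, then $\deg f_\omega=1$. If $\deg\omega=\sigma$, the coefficient of $z^{1-\sigma}$ in $f_\omega$ vanishes for only one $t$. So we can choose $t$ such that $1-\sigma\le\deg f_\omega\le1$ for all $\omega$. Moreover, $\deg f_{\omega_1}<1$.

It follows that $\deg(yv)\ge\deg v+1-\sigma$ for $0\ne v\in\M$, and in particular $\M$ has no $\C[y]$-torsion. By Lemma~\ref{lem:index}, $\M=E\oplus y\M$ with $\dim E=\sum_\omega\deg f_\omega$, summed over the exponents of $\M$. If $\deg v$ exceeds the degrees in $E$, then $v=v_0+yv_1$ with $v_0\in E$ and $\deg v_1\le\deg v-(1-\sigma)$. Thus $\M$ is finitely generated over $\C[y]$, and so it is free of rank $\dim E$. The same holds for $\M'$. As $\deg f_\omega\le1$, with strict inequality for $\omega_1$, the sum of the ranks has decreased.
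\end{proof}

\section{Matrix Pearson equations and the solution of the eigenvalue problem}\label{sec:5}

\subsection{Splitting into dual pairs}
Let $u$ be regular. It pairs the spaces $\cP^\sL$ and $\cP^\sR$ of row and column polynomials nondegenerately. An endomorphism $T$ of $\cP^\sL$ is \emph{adjointable} if there is an endomorphism of $\cP^\sR$, written $q\mapsto qT$, with $\langle Tp,q\rangle=\langle p,qT\rangle$. The adjointable differential operators form an algebra $\cF$. It contains $z$ and, by Theorem~\ref{teo:eigen}, all the eigenoperators. Let $\cA\subset\cF$ be the subalgebra of operators of order zero.

Assume \eqref{eq:weak}. Then $\nabla p=p'+ph^\sL$ belongs to $\cF$, and $q\nabla=-q'-h^\sR q$. The $r$-fold commutator with $z$ of an operator of order $r$ is $r!$ times its leading coefficient. So, by induction on the order, $\cF=\bigoplus_j\cA\nabla^j$.

\begin{pro}\label{pro:split}
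There are an action of $\D=\C\langle z,\partial\rangle$ on $\cP^\sL$ and $\cP^\sR$, and decompositions $\cP^\sL=\bigoplus_i\M_i$, $\cP^\sR=\bigoplus_i\M_i'$, into mutually orthogonal dual pairs $(\M_i,\M_i')$, with the following properties. For each $i$ there are $k\ge1$ and a homomorphism $\pi\colon\cF\to\D^{k\times k}$ such that:
\begin{enumerate}
\item[i)] $\pi(z)=zI$, $\pi(\cA)=\C[z]^{k\times k}$ and $\pi(\nabla)=\partial I+\kappa$, with $\kappa\in\C[z]^{k\times k}$ traceless.
\item[ii)] $\M_i$ has a finite filtration by $\D$-submodules such that, for each successive quotient $\mathcal N$, the $\cF$-module $\mathcal N^k$ is a subquotient of $\cP^\sL$. The same holds for $\M_i'$ and $\cP^\sR$.
\end{enumerate}
\end{pro}

\begin{proof}
The algebra $\cA$ is free of finite rank over $\C[z]$. It carries the derivation $a\mapsto[\nabla,a]$, which satisfies $\tr[\nabla,a]=(\tr a)'$. The kernel $\cJ$ of the form $\tr(ab)$ is an ideal stable under this derivation. It consists of nilpotent matrices, so it is nilpotent.

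The quotient $\bar\cA=\cA/\cJ$ is free over $\C[z]$, and the Gram determinant $g\neq0$ of the form on it satisfies $g'=fg$ with $f$ a polynomial. Hence $g$ has no zeros, and the form is nondegenerate on each fiber $\bar\cA/(z-z_0)\bar\cA$. The trace vanishes on the nilpotent elements of a fiber, so all the fibers are semisimple. Therefore $\bar\cA$ is separable over $\C[z]$, that is, an Azumaya algebra over a center that is \'etale over $\C[z]$, see \cite{DI}. The affine line is simply connected, its Brauer group is trivial by Tsen's theorem, and projective $\C[z]$-modules are free. Thus $\bar\cA$ is a product of matrix algebras $\C[z]^{k\times k}$. On each of them the derivation is $\dz+\ad\kappa$ with $\kappa$ traceless, because $\C[z]$-linear derivations are inner.

Lift the diagonal matrix units of all the factors to orthogonal idempotents $\varepsilon_i\in\cA$ with sum $I$, and lift the family of the $\kappa$'s to $\tilde\kappa\in\cA$. Put $\nabla_1=\nabla-\tilde\kappa$ and
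\begin{align*}
\partial=\sum_i\varepsilon_i\nabla_1\varepsilon_i=\nabla_1+\sum_i\varepsilon_i[\nabla_1,\varepsilon_i].
\end{align*}
The last sum lies in $\cJ$. So $[\partial,z]=1$, and $\partial$ commutes with the $\varepsilon_i$ and induces $\dz$ on $\bar\cA$. Hence $\cF/\cJ\cF$ is a product of algebras $\D^{k\times k}$. We take $\M_i=\varepsilon_i\cP^\sL$, $\M_i'=\cP^\sR\varepsilon_i$, and let $\pi$ be the projection on the factor that contains the class of $\varepsilon_i$. The component of $\cJ^t\cP^\sL/\cJ^{t+1}\cP^\sL$ for this factor is $\mathcal N^k$, with $\mathcal N=\varepsilon_i\cJ^t\cP^\sL/\varepsilon_i\cJ^{t+1}\cP^\sL$. This gives ii), and the right case is the same.
\end{proof}

Tensoring with $\K$ and passing to composition factors, we obtain the following consequence of ii). For each exponent $\omega$ of $\M_i$ there is $\theta\in\C$ such that
\begin{align}\label{eq:sub}
\K^k,\quad\text{with}\quad\nabla=\dz+\omega+\theta/z+\kappa,
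\end{align}
and with $\cA$ acting through $\pi$, is a subquotient of $\K\otimes\cP^\sL$. The same holds on the right, with $-\dz$ in place of $\dz$.

\begin{lemma}\label{lem:recognize}
Let $(\M,\M')$ be one of these dual pairs, and let $(\sa,\sB)$ be a Weyl pair with $\sB\sa$ locally finite on $\M$ and $\M'$. Then, in suitable $\C[z]$-bases, the pairing of $\M$ and $\M'$ is given by an oscillator functional with $X=z$.
\end{lemma}

\begin{proof}
Clearly $\M$ is an oscillator module. Generalized eigenvectors of $\sB\sa$ for different eigenvalues are orthogonal, so nondegeneracy gives $\M'=\bigoplus_j\M[j]^*$. Let $e_+$ and $-e_-$ be the highest and lowest weights of $z$. By Proposition~\ref{pro:model}, it suffices to prove that $e_+=e_-\ge1$.

Suppose $\M[0]\ne0$; the case $\M[-1]\neq0$ is symmetric. Then $\M[j]\ne0$ for all $j\ge0$. As $\M$ and $\M'$ are finitely generated over $\C[z]$, we have $e_\pm\ge1$. By Lemma~\ref{lem:top} and \eqref{eq:ladder},
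\begin{align*}
\M[j+e_+]&\subset z\M[j]+\sum_{l=j-e_-}^{j+e_+-1}\M[l], & j&\ge0 .
\end{align*}
Hence, for $j\ge0$, the elements of $\M[j]$ have ordinary degree at most $j/e_++c$ in $\cP^\sL$, with $c$ a constant. On the other hand, the $\M'$-component of a column of degree at most $n$ lies in $\bigoplus_{l\le ne_-+c'}\M[l]^*$, with $c'$ a constant. By regularity, a nonzero row of degree at most $n$ pairs nontrivially with some column of degree at most $n$. So $j\le(j/e_++c)e_-+c'$ for all $j\ge0$, and $e_+\le e_-$. Exchanging $\M$ and $\M'$ we get $e_-\le e_+$.
\end{proof}

\subsection{Operators of any order}

\begin{teo}[Classification in the Pearson class]\label{teo:main}
Let $u$ be a regular matrix functional that satisfies a Pearson equation and has a nondegenerate eigenoperator. Then
\begin{align}\label{eq:form}
u=U(u_1\oplus\dots\oplus u_s)V,
\end{align}
where $U,V$ are unimodular and $u_1,\dots,u_s$ are oscillator functionals. Both hypotheses hold whenever $u$ has an eigenoperator of positive order with unimodular leading coefficient. Conversely, every direct sum of oscillator functionals is regular and has an eigenoperator of positive order with leading coefficient $I$.
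\end{teo}

\begin{proof}
The eigenoperator $\cL\in\cF$ is locally finite on $\cP^\sL$ and $\cP^\sR$, and its generalized eigenspaces on $\cP^\sL$ are finite dimensional. Both properties pass to subquotients and to extensions. By Proposition~\ref{pro:split}, they hold for $\pi(\cL)$ on $\M_i^k$ and $(\M_i')^k$. As $\M_i^k$ is infinite dimensional, $\pi(\cL)$ has infinitely many eigenvalues on it, and so it is adapted to $(\M_i,\M'_i)$. Proposition~\ref{pro:key} and Lemma~\ref{lem:recognize} now apply to each pair. The bases they provide form $\C[z]$-bases of $\cP^\sL$ and $\cP^\sR$, and this is \eqref{eq:form}.

Let $\cL$ have order $r\ge1$ and unimodular leading coefficient $F_r$. We know that it is nondegenerate. Taking commutators with $z$, we see that $p\mapsto pF_r$ and $p\mapsto rp'F_r+pF_{r-1}$ are adjointable. By the Cayley--Hamilton theorem, $F_r^{-1}$ is a polynomial in $F_r$ over $\C[z]$. Hence $\nabla p=p'+pF_{r-1}F_r^{-1}/r$ is adjointable. As $[\nabla,z]=1$, its adjoint differs from $-\dz$ by a $\C[z]$-linear map, and we get \eqref{eq:weak}.

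For the converse, take the direct sum of suitable multiples of powers of the operators $H$ in Proposition~\ref{pro:model}.
\end{proof}

\subsection{Second order operators}
For the operators \eqref{eq:Hermite} the list is shorter.

\begin{teo}[Hermite matrix biorthogonal polynomials]\label{teo:second}
Let a regular functional $u$ have the eigenoperator $P''+2P'(A^\sL z+B^\sL)+P\alpha^\sL$, where $A^\sL,B^\sL,\alpha^\sL$ are arbitrary matrices. Then \eqref{eq:form} holds with Hermite blocks $u_1,\dots,u_s$. Conversely, every direct sum of Hermite blocks has an eigenoperator of this form.
\end{teo}

\begin{proof}
The converse follows from \S\,\ref{sec:3}. For the direct part, note that $2\nabla=[\cL,z]$ is adjointable, so \eqref{eq:weak} holds, and $\cL=\nabla^2-\Phi$ with $\Phi\in\cA$. By Theorem~\ref{teo:eigen} the adjoint of $\cL$ does not raise degrees, so it is the right operator in \eqref{eq:Hermite}, with $\deg h^\sR\le1$ and $\alpha^\sR$ constant.

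We write the coordinates in left modules as columns and those in right modules as rows, so that $\nabla=\pm\dz+h$ for a matrix $h$. On both sides, a change of basis $G$ replaces $h$ by $h^G=G^{-1}hG+G^{-1}G'$ and $\Phi$ by $G^{-1}\Phi G$. In the standard bases of $\cP^\sL$ and $\cP^\sR$ we have
\begin{align}\label{eq:lattice}
\deg h&\le1, & \deg(\Phi-h^2)&\le0 .
\end{align}
These bounds are preserved when $G$ is invertible over the valuation ring $\mathcal O=\{f\in\K:\deg f\le0\}$, because then $\deg G^{-1}G'\le-1$. Such a $G$ takes any flag of subspaces to a coordinate flag. Hence every subquotient has a basis in which \eqref{eq:lattice} holds.

Fix a pair $(\M_i,\M_i')$ and an exponent $\omega$ of it, and apply this to \eqref{eq:sub}. We find $G\in\mathrm{GL}_k(\K)$ such that, with $\kappa_\omega=\kappa^G$, the matrices $h=\omega+\theta/z+\kappa_\omega$ and $G^{-1}\pi(\Phi)G$ satisfy \eqref{eq:lattice}. The trace of $\kappa_\omega$ is $(\det G)'/\det G$, which has degree at most $-1$. So $\deg\omega\le1$, $\deg\kappa_\omega\le1$ and
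\begin{align}\label{eq:trace}
\tr\pi(\Phi)\equiv k\omega^2+\tr\kappa_\omega^2\pmod{\mathcal O}.
\end{align}

We claim that $\tr\kappa_\omega^2$ modulo $\mathcal O$ does not depend on $\omega$. Two of the matrices $\kappa_\omega$ are related by a change of basis, which has a Smith form $G_1z^\Lambda G_2$, with $G_1,G_2\in\mathrm{GL}_k(\mathcal O)$ and $\Lambda$ rational and diagonal. On matrices of degree at most one, the changes $G_1$ and $G_2^{-1}$ preserve that bound and the trace of the square modulo $\mathcal O$. The change $z^\Lambda$ takes a matrix $\hat\kappa$ to $z^{-\Lambda}(\hat\kappa+\Lambda/z)z^\Lambda$. If $\deg\hat\kappa\le1$, it also preserves the trace of the square modulo $\mathcal O$. The claim follows.

By \eqref{eq:trace}, all the $\omega^2$ agree modulo $\mathcal O$. Their mean is Galois invariant, so $\omega^2\equiv f$ for one polynomial $f$ of degree at most two. Then
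\begin{align*}
\partial^2-f=(\partial-\omega)^2+2\omega(\partial-\omega)+\omega'+\omega^2-f
\end{align*}
satisfies $\delta_\omega\le0$, and by \eqref{eq:bounded} it is locally finite on $\M_i$ and $\M_i'$. If $\deg f=1$, then $[\partial,\partial^2-f]$ is a nonzero constant, against Lemma~\ref{lem:nopair}. If $f$ is constant, then $\delta_\omega(\partial)\le0$ for all $\omega$, again against Lemma~\ref{lem:nopair}. Thus $f=(az+b)^2+c$ with $a\ne0$. Put $\sa=\partial-az-b$ and $\sB=(\partial+az+b)/(2a)$. This is a Weyl pair, $2a\,\sB\sa$ differs from $\partial^2-f$ by a constant, and $z$ is a linear combination of $\sa,\sB,1$. Lemma~\ref{lem:recognize} ends the proof.
\end{proof}

\subsection{Nonresonant Pearson equations}
For $c\neq0$, the \emph{Gaussian functional} $g_{c,b}$ is the scalar functional with first moment $W_0=1$ that annihilates all the polynomials $p'+(cz+b)p$. For $\operatorname{Re}c<0$, it is given on $\R$ by a multiple of $e^{cx^2/2+bx}$.

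\begin{teo}[Gaussian form]\label{teo:Gauss}
Let a regular functional $u$ satisfy \eqref{eq:weak}, where $h^\sL=A^\sL z^m+\cdots$ and $h^\sR=A^\sR z^m+\cdots$ have degree at most $m$, $m\ge1$. Assume that $A^\sL$ and $-A^\sR$ have no common eigenvalue. If $u$ has a nondegenerate eigenoperator, of any order, then $m=1$ and
\begin{align*}
u=U\diag(g_{c_1,b_1},\dots,g_{c_N,b_N})V,
\end{align*}
where $U,V$ are unimodular and each $c_j$ is the sum of an eigenvalue of $A^\sL$ and one of $A^\sR$.

If, moreover, $A^\sL$ and $A^\sR$ have negative definite Hermitian parts and $u$ is given on $\R$ by a solution $W$ of \eqref{eq:Pearson}, then $W(x)=U(x)\diag\big(e^{c_jx^2/2+b_jx}\big)V(x)$ for suitable unimodular $U,V$.
\end{teo}

\begin{proof}
Fix a pair $(\M_i,\M_i')$, and take exponents $\omega$ of $\M_i$, $\tilde\omega$ of $\M_i'$ and $\chi$ of $\dz+\kappa$. By \eqref{eq:sub}, $\omega+\chi$ is an exponent of $\nabla$ on $\cP^\sL$. By (F1), there are $\theta\in\C$ and a row $p\ne0$ over $\K$ with $p'+ph^\sL=(\omega+\chi+\theta/z)p$. Comparing leading terms, $\omega+\chi=a^\sL z^m+$ lower terms, with $a^\sL$ an eigenvalue of $A^\sL$. In the same way $\tilde\omega+\chi=-a^\sR z^m+$ lower terms, with $a^\sR$ an eigenvalue of $A^\sR$. So $\omega-\tilde\omega$ has degree $m$ and leading coefficient $a^\sL+a^\sR\neq0$.

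As in the proof of Theorem~\ref{teo:main}, the pair has an adapted matrix. By Proposition~\ref{pro:key}\,ii), $m=1$, $\omega-\tilde\omega=cz+b$, and the pair has only two distinct exponents. Each exponent of $\M_i$ differs from each exponent of $\M_i'$, so $\omega$ is the only one of $\M_i$. Hence $\sa=\partial-\omega$ lowers degrees and is locally nilpotent on $\M_i$. By \eqref{eq:ladder}, $\M_i[-1]=0$. For $v\in\M_i[0]$ and $v^*\in\M_i[0]^*$ we then have $\sa v=0$ and $v^*\sB=0$. As $c\sB=\sa+cz+b$,
\begin{align*}
0=v^*\big(c\,\sB\,p(z)v\big)=v^*\big((p'+(cz+b)p)v\big)
\end{align*}
for every scalar polynomial $p$. The functional of Lemma~\ref{lem:recognize} is therefore $g_{c,b}I$.

Under the last hypotheses $\operatorname{Re}c_j<0$. Also, differentiating $\tr WW^\dagger$ and using \eqref{eq:Pearson} shows that $W$ has Gaussian decay on $\R$. After absorbing constants in $U$, the two sides of the last formula have Gaussian decay and the same moments. So their Fourier transforms agree.
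\end{proof}

The weights that lead to discrete Painlev\'e equations in \cite[\S\,6]{BFM} have $A^\sL$ nonsingular, $h^\sR=0$ and $m=2$ or $m=3$. We can now separate them completely from the eigenvalue problem.

\begin{coro}
A regular functional that satisfies \eqref{eq:weak} with $h^\sR=0$, $\deg h^\sL\ge2$ and nonsingular leading coefficient has no nondegenerate eigenoperator of any order.
\end{coro}

\begin{rem}
For the symmetric and Hermitian reductions, with $h^\sL=Az+B$, the hypothesis on the eigenvalues reads $a+\tilde a\ne0$ and $a+\overline{\tilde a}\ne0$, respectively, for all eigenvalues $a,\tilde a$ of $A$.
\end{rem}

\subsection{Two examples}
First, the hypothesis on the eigenvalues in Theorem~\ref{teo:Gauss} cannot be dropped, even for the operators \eqref{eq:Hermite}. Take the $2\times2$ Hermite block with $B_+=1$ and $B_-=0$. From $e^{t(\sa+\sB)}=e^{t^2/2}e^{t\sB}e^{t\sa}$ and $\sB^j\sa^j=H(H-1)\cdots(H-j+1)$ we get
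\begin{align*}
\sum_{n\ge0}W_n\frac{t^n}{n!}=\begin{bmatrix}e^{t^2/2}&\big(e^{t^2/2}-e^{-t^2/2}\big)/t\\0&e^{-t^2/2}\end{bmatrix}.
\end{align*}
For a functional equivalent to a sum of Gaussians, the entries of this series are finite sums of polynomials times exponentials of quadratics. The upper right entry is not of this form, since distinct exponentials $e^{at^2+bt}$ are linearly independent over $\C(t)$.

Second, Hermite blocks do not suffice in Theorem~\ref{teo:main}, even when the Pearson equation has degree one. Take $\M=\D/\D\sa$, $X=(\sa+\sB)^2+\sa$ and $Y=-\sa-\sB$, with the basis $1,\sB$ of $E_0$. The resulting $2\times2$ functional has an eigenoperator of order four and satisfies \eqref{eq:weak} with the Airy type coefficients
\begin{align*}
h^\sL&=-\begin{bmatrix}0&1\\z&0\end{bmatrix}, & h^\sR&=\begin{bmatrix}0&z\\1&-1\end{bmatrix}.
\end{align*}
Every word in $\sa,\sB$ contributes a nonnegative amount to $(W_n)_{1,1}$, and $(\sa+\sB)^{2n}$ contributes $(2n-1)!!$. Hence $(W_n)_{1,1}\ge n!$. In contrast, \eqref{eq:blocks} shows that the moments of a Hermite block are $\operatorname O(C^n\sqrt{n!})$ for some $C$, and a bound of this type survives direct sums and equivalence. So this functional is not equivalent to a sum of Hermite blocks.

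\begin{thebibliography}{99}

\bibitem{Arinkin} D. Arinkin, \emph{Rigid irregular connections on $\mathbb P^1$}, Compositio Mathematica \textbf{146} (2010) 1323--1338.

\bibitem{BB} V. Bavula and V. Bekkert, \emph{Indecomposable representations of generalized Weyl algebras}, Communications in Algebra \textbf{28} (2000) 5067--5100.

\bibitem{BP} I. Bono Parisi, \emph{A $3\times3$ singular solution to the Matrix Bochner Problem with $\mathcal D(W)$ not of the form $\C[D]$}, \texttt{arXiv:2503.22833}.

\bibitem{BFM} A. Branquinho, A. Foulqui\'e Moreno, and M. Ma\~nas, \emph{Matrix biorthogonal polynomials: eigenvalue problems and non-Abelian discrete Painlev\'e equations}, \texttt{arXiv:1807.07119}. Numbering refers to the version of July 2018.

\bibitem{BFM2} A. Branquinho, A. Foulqui\'e Moreno, and M. Ma\~nas, \emph{Riemann--Hilbert problem for the matrix Laguerre biorthogonal polynomials: eigenvalue problems and the matrix discrete Painlev\'e IV}, \texttt{arXiv:1907.03156}.

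\bibitem{BFFM1} A. Branquinho, A. Foulqui\'e-Moreno, A. Fradi, and M. Ma\~nas, \emph{Matrix Jacobi biorthogonal polynomials via Riemann--Hilbert problem}, \texttt{arXiv:2209.15372}.

\bibitem{BFFM2} A. Branquinho, A. Foulqui\'e-Moreno, A. Fradi, and M. Ma\~nas, \emph{Matrix Bessel biorthogonal polynomials: a Riemann--Hilbert approach}, \texttt{arXiv:2502.19326}.

\bibitem{CDK} S. Carpentier, A. De Sole, and V. G. Kac, \emph{Some algebraic properties of differential operators}, \texttt{arXiv:1201.1992}.

\bibitem{CY} W. R. Casper and M. Yakimov, \emph{The matrix Bochner problem}, American Journal of Mathematics \textbf{144} (2022) 1009--1065.

\bibitem{CS} K. Castillo and B. Shapiro, \emph{The solution of the Bochner--Krall problem}, \texttt{arXiv:2611.11742}.

\bibitem{DI} F. DeMeyer and E. Ingraham, \emph{Separable Algebras over Commutative Rings}, Lecture Notes in Mathematics \textbf{181}, Springer, 1971.

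\bibitem{Dixmier} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bulletin de la Soci\'et\'e Math\'ematique de France \textbf{96} (1968) 209--242.

\bibitem{Duran} A. J. Dur\'an, \emph{Matrix inner product having a matrix symmetric second order differential operator}, Rocky Mountain Journal of Mathematics \textbf{27} (1997) 585--600.

\bibitem{DG} A. J. Dur\'an and F. A. Gr\"unbaum, \emph{Orthogonal matrix polynomials satisfying second order differential equations}, International Mathematics Research Notices \textbf{10} (2004) 461--484.

\bibitem{GH} F. A. Gr\"unbaum and L. Haine, \emph{Associated polynomials, spectral matrices and the bispectral problem}, Methods and Applications of Analysis \textbf{6} (1999) 209--224.

\bibitem{GT} F. A. Gr\"unbaum and J. Tirao, \emph{The algebra of differential operators associated to a weight matrix}, Integral Equations and Operator Theory \textbf{58} (2007) 449--475.

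\bibitem{Horozov} E. Horozov, \emph{Automorphisms of algebras and Bochner's property for vector orthogonal polynomials}, \texttt{arXiv:1512.03898}.

\bibitem{Malgrange} B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, L'Enseignement Math\'ematique \textbf{20} (1974) 147--176.

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{SK} M. Sato and M. Kashiwara, \emph{The determinant of matrices of pseudo-differential operators}, Proceedings of the Japan Academy \textbf{51} (1975) 17--19.

\end{thebibliography}
\end{document}
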